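# Go or No-Go: Exact Criteria for Distributive Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-go theorems of Zwart and Marsden rule out a distributive law $ST\Rightarrow TS$ when particular equations hold or fail. We replace their theorems for unital theories by a necessary and sufficient condition. Under hypotheses weaker than theirs, a law exists if and only if $S$ is presented by linear equations and $T$ is commutative. The same criterion holds for a class of affine monads $T$ that includes the distribution monad. Counterexamples show that none of the hypotheses of the unital criterion can be dropped.

We then decide all 256 combinations in the fully extended Boom hierarchy. Exactly 61 admit a distributive law. Four combinations listed as positive in the original table admit none.

## 1 Introduction

A distributive law $ST\Rightarrow TS$ makes the composite of two monads into a monad (Beck, 1969). On the category of sets, the standard source of such laws is a theorem of Manes and Mulry (2007): a law exists if $S$ is presented by linear equations and $T$ is commutative. Dahlqvist, Parlant and Silva (2018) and Fujii et al. (2026) extend this construction. When it fails, a law of some other form may still exist.

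Excluding all laws requires a no-go theorem. The first such argument is due to Plotkin (Varacca and Winskel, 2006), and Klin and Salamanca (2018) adapted it to the iterated powerset. Zwart and Marsden (2018, 2022) generalized it and added a second method, for theories with unital binary operations. That method gives two obstructions: an idempotent operation in $S$, and failure of the *abides* equation $(a+b)+(c+d)=(a+c)+(b+d)$ in $T$. They also posed the problem of completing the table of distributive laws for the sixteen monads of the fully extended Boom hierarchy.

Exact criteria are known for powerset monads. Goncharov et al. (2026) show that an accessible functor distributes over the full powerset monad exactly when it preserves weak pullbacks. Blumensath (2022) relates power-set laws for tree algebras to linearity. In this paper both monads vary.

### 1.1 Contributions

- Theorems 3.2 and 3.4 assume only that $S$ has a binary term with a unit. The first removes three of the four hypotheses on $S$ from the Lacking Abides theorem of Zwart and Marsden, and strengthens its conclusion.
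- Theorem 4.1, the main result, is a converse to the theorem of Manes and Mulry. It contains the Lacking Abides theorem and the Idempotence and Units theorem, and applies to pairs that neither of them detects. Section 4.2 shows that its hypotheses in the unital case are needed.
- Theorem 5.1 completes the Boom table. Without units the criterion of Theorem 4.1 is false, so this takes further constructions and further no-go arguments.

## 2 Preliminaries

### 2.1 Algebraic Theories

All theories are finitary and do not prove $x=y$. A theory and its monad on sets share a name. Terms are identified when provably equal, and a *constant* is a closed term.

**Definition 2.1.** A theory is:

- **regular** if every provable equation has the same set of variables on both sides;
- **linear** if it is axiomatized by equations in which every variable that appears does so exactly once on each side;
- **commutative** if $t\big(t'(x_{ij})_j\big)_i=t'\big(t(x_{ij})_i\big)_j$ for all terms $t,t'$;
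- **affine** if $t(x,\dots,x)=x$ for all terms $t$;
- **unital** if some binary term has a constant as a two-sided unit;
- **fully unital** if it is unital and, for every operation symbol and every argument position, the other positions can be filled with constants so that the operation returns that argument.

In a linear theory, provable equality preserves the number of occurrences of each variable. We write the chosen binary term and unit as $(\cdot,1)$ in $S$ and as $(+,0)$ in $T$.

**Remark 2.2.** Zwart and Marsden assume that a term equal to a closed term is closed. In a theory with a constant this is equivalent to regularity: if $x$ occurs on only one side of an equation, substitute a constant for every other variable. So the hypotheses of their Times over Plus theorem, on which both obstructions rest, make $S$ regular and fully unital, and $T$ regular and unital.

### 2.2 Distributive Laws

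A *law for $(S,T)$* means a distributive law $ST\Rightarrow TS$. We use two published results.

**Theorem 2.3 (Beck, 1969).** *Laws for $(S,T)$ correspond to liftings of $T$ to $S$-algebras. A lifting gives an $S$-algebra structure on $TA$ for every $S$-algebra $A$, such that $\eta_A$, $\mu_A$, and $Th$ for every homomorphism $h$, are homomorphisms.*

**Theorem 2.4 (Manes and Mulry, 2007, Theorem 4.3.4).** *If $S$ is linear and $T$ is commutative, there is a law for $(S,T)$.*

### 2.3 Calculating in a Composite Theory

Suppose that $T$ is regular and a law for $(S,T)$ is given. Then $UX=TSX$ is the free algebra on $X$ for a composite theory containing $S$ and $T$ (Beck, 1969; Piróg and Staton, 2017).

The **leaves** of $u\in TZ$ are the elements of $Z$ that occur in it. They are well defined by regularity. Each $u\in UX$ has a **separated form** $t(s_1,\dots,s_k)$, where the $T$-term $t$ contains each of its $k$ variables once. The $S$-terms $s_i$, which may repeat, are the leaves of $u$. We use three rules throughout.

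- **Substitution.** Equations remain true when arbitrary elements are substituted for variables. The leaves of $t(u_1,\dots,u_k)$ are those of the $u_i$ taken together. Substitution of $S$-terms acts leaf by leaf.
- **Relabelling.** Every function $SX\to TY$ extends to a $T$-homomorphism $UX\to TY$. In particular, an equation between $T$-terms applied to pairwise distinct $S$-terms is an equation of $T$.
- **Shape.** Let $\{\bullet\}$ be the terminal $S$-algebra. The *shape* map $UX\to T\{\bullet\}$, which sends every leaf to $\bullet$, is a homomorphism for both theories. Substituting $S$-terms for variables does not change shapes.

## 3 No-Go Theorems from a Single Unit

In this section $S$ is any unital theory, with arbitrary further operations and equations. We begin with a version of the multiplicative zero property of Zwart and Marsden.

**Lemma 3.1.** *Let $S$ be unital, let $T$ be regular with a constant $0$, and suppose there is a law for $(S,T)$. If $f(\bar x,y)$ is an $S$-term with $f(\bar e,y)=y$ for some constants $\bar e$, then $f(\bar x,0)=0$. Moreover, $0$ is the only constant of $T$.*

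*Proof.* Let $c$ be a constant of $T$. Then $f(\bar x,c)$ has the same shape as $f(\bar e,c)=c$. So it has no leaves and equals $c$. In particular $x\cdot c=c=c\cdot x$, and therefore $c=c\cdot 0=0$. ∎

Thus an element is $0$ exactly when it has no leaves, and this can be read from its shape.

**Theorem 3.2 (No-Go Theorem: Not Additive).** *Let $S$ be unital, and let $T$ be regular and unital. If there is a law for $(S,T)$, then $+$ is associative and commutative, and every $T$-term satisfies*
$$t(y_1'+y_1'',\dots,y_m'+y_m'')=t(\bar y')+t(\bar y'').$$
*Hence $T$ is the theory of semimodules over the semiring of its unary terms.*

*Proof.* Fix a $T$-term $t(\bar y)$ with variable set $Y$. We expand $E=(a+b)\cdot t(\bar y)$ in two ways, and compare the results after a relabelling.

*The relabelling.* Take disjoint copies $Y',Y''$ of $Y$. Let $\rho':UY\to T(Y'\cup Y'')$ be the relabelling that sends each $y\in Y$ to $y'$ and every other $S$-term to $0$. Define $\rho''$ likewise. Let $\varphi$ be the relabelling given on $S$-terms $p(a,b,\bar y)$ by
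$$\varphi(p)=\rho'\big(p(1,0,\bar y)\big)+\rho''\big(p(0,1,\bar y)\big).$$
For every $u\in U(\{a,b\}\cup Y)$,
$$\varphi(u)[0/Y'']=\rho'\big(u(1,0,\bar y)\big),\qquad \varphi(u)[0/Y']=\rho''\big(u(0,1,\bar y)\big),\tag{1}$$
because in each equation both sides are $T$-homomorphisms in $u$ and agree on $S$-terms.

*First expansion.* Separate $(a+b)\cdot z=t_1(r_1,\dots,r_k)$. Putting $z=1$ shows that each $r_i(a,b,1)$ is $a$ or $b$. Call this the *type* of $i$. It also shows that $t_1$ returns $u+v$ when given $u$ in the positions of type $a$ and $v$ in those of type $b$.

Let $i$ have type $a$. Then $r_i(0,1,z)$ has the shape of $r_i(0,1,1)=0$, so it is $0$. Next, $r_i(1,0,z)$ has the shape $\bullet$ of $r_i(1,0,1)=1$, and its leaves are among those of $(1+0)\cdot z=z$. So $r_i(1,0,z)=z$.

Apply (1) to $u=r_i(a,b,t(\bar y))$. The second equation shows that $\varphi(u)$ has no leaf in $Y''$. The first then gives $\varphi(u)=t(\bar y')$. For type $b$ we get $t(\bar y'')$ in the same way. Hence
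$$\varphi(E)=t(\bar y')+t(\bar y'').$$

*Second expansion.* Separate $x\cdot t(\bar y)=t_2(s_1,\dots,s_l)$. Putting $x=1$ gives indices $\nu(j)$ with $s_j(1,\bar y)=y_{\nu(j)}$ and $t_2(y_{\nu(j)})_j=t(\bar y)$.

By (1), $\varphi(s_j(a+b,\bar y))$ becomes $y'_{\nu(j)}$ when $Y''$ is set to $0$, and becomes $y''_{\nu(j)}$ when $Y'$ is set to $0$. By regularity it equals $\theta_j(y'_{\nu(j)},y''_{\nu(j)})$ for a binary $T$-term $\theta_j$ with unit $0$. Therefore
$$t_2\big(\theta_j(y'_{\nu(j)},y''_{\nu(j)})\big)_j=t(\bar y')+t(\bar y'').\tag{2}$$

*Comparison.* We finish with the argument of Eckmann and Hilton (1962). Let $t$ be any binary term with unit $0$, and put $y_2'=y_1''=0$ in (2). This gives $t(y_1',y_2'')=y_1'+y_2''$. So $+$ is the only binary term with unit $0$, and in particular it is commutative.

For arbitrary $t$, every $\theta_j$ is therefore $+$, and (2) is the required equation. Taking $t$ to be $+$ and one variable to be $0$ gives associativity. Finally $t(\bar y)=\sum_i t(0,\dots,y_i,\dots,0)$, so each term is a sum of uniquely determined additive unary terms. ∎

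**Example 3.3.** No unital theory $S$ has a law $SL\Rightarrow LS$, where $L$ is the list monad. This covers monoids, groups, Abelian groups, rings and bounded lattices at once. The cases of monoids and Abelian groups are proved by separate methods in Zwart and Marsden (2022).

**Theorem 3.4 (No-Go Theorem: Affine but Not Commutative).** *Let $S$ be unital, and let $T$ be regular and affine. If there is a law for $(S,T)$, then $T$ is commutative.*

*Proof.* Let $t(\bar a)$ and $t'(\bar y)$ be $T$-terms in disjoint variables, and let $E=t(\bar a)\cdot t'(\bar y)$. Setting every $y_j$ to $1$ turns $E$ into $t(\bar a)$, and setting every $a_i$ to $1$ turns it into $t'(\bar y)$. So for each leaf $p$ of $E$, the pair $(p(\bar a,\bar 1),p(\bar 1,\bar y))$ has the form $(a_i,y_j)$. Let $\varphi$ relabel each leaf by this pair.

Separate $t(\bar a)\cdot z=t_1(r_1,\dots,r_k)$. The same substitutions give $r_h(\bar a,1)=a_{\nu(h)}$ with $t_1(a_{\nu(h)})_h=t(\bar a)$, and $r_h(\bar 1,z)=z$.

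So $u_h=r_h(\bar a,t'(\bar y))$ becomes $a_{\nu(h)}$ under the first substitution and $t'(\bar y)$ under the second. All its leaves thus have first label $a_{\nu(h)}$, and $\varphi(u_h)=t'\big((a_{\nu(h)},y_j)\big)_j$. It follows that $\varphi(E)=t\big(t'((a_i,y_j))_j\big)_i$. Expanding the other factor first gives $\varphi(E)=t'\big(t((a_i,y_j))_i\big)_j$. ∎

## 4 An Exact Criterion

**Theorem 4.1 (Go or No-Go).** *Let $S$ be fully unital and let $T$ be regular. Assume one of the following:*

1. *$T$ is unital.*
2. *$T$ is affine and has a term $x+y$ containing both variables, and $S$ is regular.*

*Then there is a distributive law $ST\Rightarrow TS$ if and only if $S$ is linear and $T$ is commutative.*

### 4.1 Linearity and Commutativity Are Necessary

Sufficiency is Theorem 2.4. For the next three lemmas, assume the hypotheses of Theorem 4.1 and fix a law. The first extends the Times over Plus theorem to every operation of $S$.

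**Lemma 4.2.** *$S$ is regular, and every operation of $S$ distributes over $+$ in every argument.*

*Proof.* In case 1, Lemma 3.1 and induction show that an $S$-term containing $y$ becomes $0$ when $y=0$. An $S$-term without $y$ is unchanged and so is not $0$. Hence $S$ is regular. In case 2 this is assumed.

Write an operation as $f(\bar x,y)$, with $y$ in the position of interest and $f(\bar e,y)=y$. Separate $f(\bar x,y+z)=t(s_1,\dots,s_k)$. Putting $\bar x=\bar e$ turns each $s_j$ into $y$ or $z$, and the whole into $y+z$. By regularity, each $s_j$ contains exactly one of $y,z$.

Put $z=0$ in case 1, and $z=y$ in case 2. The left side becomes $f(\bar x,y)$. The $s_j$ containing $y$ are unchanged, so they equal $f(\bar x,y)$. Symmetrically, the others equal $f(\bar x,z)$. Thus $f(\bar x,y+z)=f(\bar x,y)+f(\bar x,z)$. ∎

The next step is the classical linearization argument for complex algebras (Gautam, 1957; Grätzer and Lakser, 1988).

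**Lemma 4.3.** *$S$ is linear.*

*Proof.* Let $s=s'$ hold in $S$, with $x_i$ occurring $m_i$ times in $s$ and $m_i'$ times in $s'$. Substitute a sum $x_{i1}+\dots+x_{im_i}$ of fresh variables for each $x_i$. By Lemma 4.2, the leaves of either side are exactly the terms obtained by replacing each occurrence of each $x_i$ by some $x_{ij}$.

One leaf $\hat s$ of the left side uses every $x_{ij}$ once. It equals a leaf $\hat s'$ of the right side. By regularity $\hat s'$ contains every $x_{ij}$, so $m_i'\ge m_i$. By symmetry $m_i'=m_i$. Thus $\hat s=\hat s'$ is a linear equation of $S$, and $s=s'$ is an instance of it. ∎

**Lemma 4.4.** *$T$ is commutative.*

*Proof.* Case 2 follows from Theorem 3.4. In case 1, by Theorem 3.2 it suffices to show that any two unary terms $k,l$ commute.

Separate $x\cdot l(y)=t(s_1,\dots,s_n)$. Putting $x=1$ gives $t(y,\dots,y)=l(y)$. Each $s_j$ contains $x$, because $0\cdot l(y)=0$.

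Since $S$ is linear and $x\cdot 1=x$, the term $x\cdot y$ contains $x$ once. Lemma 4.2 therefore gives
$$(x+x')\cdot l(y)=x\cdot l(y)+x'\cdot l(y),$$
and no leaf of this contains both $x$ and $x'$. If $x$ occurred twice in some $s_j$, expanding $s_j(x+x',y)$ would produce such a leaf. So each $s_j$ contains $x$ exactly once.

In the $S$-algebra $T\{\bullet\}$, every constant of $S$ has value $\bullet$. Full unitality gives $f(\bullet,\dots,u,\dots,\bullet)=u$ for every operation $f$ and every position. By induction on terms, $s_j(u,\bullet)=u$. Hence
$$k(\bullet)\cdot l(\bullet)=t\big(k(\bullet),\dots,k(\bullet)\big)=l(k(\bullet)).$$
Starting from $k(x)\cdot y$ instead gives $k(\bullet)\cdot l(\bullet)=k(l(\bullet))$. ∎

This proves Theorem 4.1.

**Example 4.5.** Let $T$ be the theory of semimodules over $\mathbb N\langle p,q\rangle$, the polynomials in two non-commuting indeterminates. It is regular and unital, has one constant, and satisfies abides. It is not commutative, so there is no law $LT\Rightarrow TL$.

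**Example 4.6.** Let $S$ be the theory of monoids with $xxy=yxx$. Its equations preserve the number of occurrences of each variable, so no term containing two variables is idempotent.

This theory is not linear. A linear equation that is not already a monoid identity implies $xy=yx$, by setting the other variables to $1$. But the quaternion group is a non-commutative model of $S$. So there is no law for $(S,T)$ when $T$ is the multiset, finite powerset or distribution monad.

### 4.2 The Hypotheses Are Needed

One might hope that the criterion holds for all unital $S$ and $T$. It does not.

**Counterexample 4.7 ($T$ not regular).** Let $T$ be the theory of Abelian groups with an extra binary operation $g$, subject to no further equations. Then $TA$ is the free Abelian group on $A$ and the elements $g(u,v)$.

For a monoid $A$, let $\pi:TA\to\mathbb Z[A]\subseteq TA$ be the additive map with $\pi(a)=a-1$ and $\pi(g(u,v))=0$. Using the product of the monoid ring, define
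$$u\cdot v=u+v-1+\pi(u)\pi(v).$$
This is natural in $A$, extends the product of $A$, and has unit $1$. The map $\pi$ fixes every element of $\mathbb Z[A]$ with coefficient sum zero. So both bracketings of $u\cdot v\cdot w$ equal
$$u+v+w-1-1+\pi u\,\pi v+\pi u\,\pi w+\pi v\,\pi w+\pi u\,\pi v\,\pi w.$$

Both sides of $\mu(V\cdot W)=\mu V\cdot\mu W$ are additive up to a constant in each argument. So it suffices to check the equation when $V$ and $W$ are generators or $0$. If both lie in the image of $\eta$, it is immediate. If one is $0$ or a value of $g$, then so is its image under $\mu$, and both sides equal $\mu V+\mu W-1$.

So there is a law $LT\Rightarrow TL$, although $T$ is not commutative. Even Lacking Abides fails here. The term
$$x+y+g(x,y)-g(x,0)-g(0,y)+g(0,0)$$
has unit $0$ and is not commutative, so it does not satisfy abides.

**Counterexample 4.8 ($S$ not fully unital: commutativity fails).** Let $G$ be a non-Abelian group. Let $S$ be the theory of monoids with a right $G$-action by automorphisms $\sigma_g$, and let $T$ be the theory of $\mathbb N[G]$-semimodules.

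On $TA=\mathbb N[G\times A]$, extend the following operations additively in each argument:
$$(k,a)(l,b)=(kl,\sigma_l(a)b),\qquad \sigma_g(k,a)=(g^{-1}kg,\sigma_ga).$$
This is the semidirect product with its $G$-action. It is natural in $A$, and $\eta$ is a homomorphism. By additivity, $\mu$ need only be checked on the elements $(k,(k',a))$, which it sends to $(kk',a)$. It commutes with each $\sigma_g$, and it sends $(k,(k',a))(l,(l',b))$ to
$$(kk'll',\sigma_{ll'}(a)b)=(kk',a)(ll',b).$$
So a law exists, although $T$ is regular, unital and not commutative.

**Counterexample 4.9 ($S$ not fully unital: linearity fails).** Let $S$ be the theory of monoids with a further operation $*$ satisfying $(x*y)*z=(x*z)*y$ and $x*(y*z)=x*y$. This theory is not even regular.

Let $T$ be the multiset monad. Lift the monoid structure by Theorem 2.4. Define $u*\{b_1,\dots,b_n\}$ by replacing each element $a$ of $u$ with $(\cdots(a*b_1)\cdots)*b_n$. The first axiom makes this well defined, and each axiom passes from $A$ to $TA$. The definition is natural and compatible with $\eta$. It is compatible with $\mu$ because acting by several multisets in turn is the same as acting by their union. So a law exists.

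The two unitality assumptions are needed as well. Constructions 5 and 6 below give laws with a non-commutative $T$ when $T$, respectively $S$, has no unit.

## 5 Case Study: The Boom Hierarchy Completed

The fully extended Boom hierarchy consists of the sixteen theories of one binary operation with any selection of unit, associativity, commutativity and idempotence. We keep the names used by Zwart and Marsden. The unital theories are:

| | neither | commutative | associative | both |
|---|---|---|---|---|
| not idempotent | $B$ | $C$ | $L$ | $M$ |
| idempotent | $I$ | $CI$ | $AI$ | $P$ |

A superscript $+$ removes the unit. All sixteen theories are regular. The eight that are not idempotent are linear.

**Theorem 5.1.** *A law for $(S,T)$, with $S$ the row and $T$ the column, exists exactly in the 61 cases marked Y below. The digit names a construction in Section 5.1.*

| | B | I | C | CI | L | AI | M | P | B⁺ | I⁺ | C⁺ | CI⁺ | L⁺ | AI⁺ | M⁺ | P⁺ |
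|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| **B** | N | N | N | N | N | N | Y1 | Y1 | N | N | N | N | Y5 | N | Y1 | Y1 |
| **I** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |
| **C** | N | N | N | N | N | N | Y1 | Y1 | N | N | N | N | N | N | Y1 | Y1 |
| **CI** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |
| **L** | N | N | N | N | N | N | Y1 | Y1 | N | N | N | N | Y5 | N | Y1 | Y1 |
| **AI** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |
| **M** | N | N | N | N | N | N | Y1 | Y1 | N | N | N | N | N | N | Y1 | Y1 |
| **P** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |
| **B⁺** | Y6 | N | N | N | Y6 | N | Y1 | Y1 | Y2 | Y2 | Y3 | N | Y2 | Y2 | Y1 | Y1 |
| **I⁺** | N | N | N | N | N | N | N | N | Y3 | N | Y3 | N | Y3 | N | Y3 | N |
| **C⁺** | N | N | N | N | N | N | Y1 | Y1 | Y2 | Y2 | Y2 | N | Y2 | Y2 | Y1 | Y1 |
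| **CI⁺** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |
| **L⁺** | N | N | N | N | N | N | Y1 | Y1 | Y2 | Y2 | N | N | Y2 | Y2 | Y1 | Y1 |
| **AI⁺** | N | N | N | N | N | N | N | N | Y4 | N | N | N | Y4 | N | N | N |
| **M⁺** | N | N | N | N | N | N | Y1 | Y1 | Y2 | Y2 | Y2 | N | Y2 | Y2 | Y1 | Y1 |
| **P⁺** | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N | N |

The table of Zwart and Marsden (2018) leaves 135 entries blank. It also marks $(B,B^+)$, $(C,B^+)$, $(L,B^+)$ and $(M,B^+)$ as positive, which Proposition 5.4 refutes. Their 2022 paper adds Plotkin-style theorems for an idempotent $S$ and a unital or idempotent $T$, and we claim no novelty for those entries.

### 5.1 The Laws That Exist

We use Theorem 2.3. Each product below is visibly natural in $A$ and extends the product of $A$. It remains to check the axioms of $S$ and the equation $\mu(V\cdot W)=\mu V\cdot\mu W$. A *singleton* is an element of the image of $\eta$.

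**Construction 1.** For linear $S$ and $T\in\{M,P,M^+,P^+\}$, use Theorem 2.4.

**Construction 2 (collapse).** Let $S\in\{B^+,C^+,L^+,M^+\}$, and let $\star$ be a binary $S$-term satisfying the axioms of $T$. We take $x\star y=x$ for $T\in\{B^+,I^+,L^+,AI^+\}$. We take $x\star y=xy$ when $T=C^+$ and the product of $S$ is commutative. The first choice generalizes a law of Manes and Mulry (2008) for non-empty lists.

Let $h_A:TA\to A$ evaluate $+$ as $\star$, and put $u\cdot v=\eta(h_Au\cdot h_Av)$. Then $h_A$ preserves products, so associativity and commutativity pass from $A$ to $TA$. It also preserves $\star$, so $h_Ah_{TA}=h_A\mu$. Therefore
$$\mu(V\cdot W)=h_{TA}V\cdot h_{TA}W=\eta(h_A\mu V\cdot h_A\mu W)=\mu V\cdot\mu W.$$

**Construction 3 (left bias).** Let $S\in\{B^+,I^+\}$ and $T\in\{B^+,C^+,L^+,M^+\}$. Multiply two singletons in $A$, and put $u\cdot v=u$ in all other cases. This is idempotent if $A$ is. The equation for $\mu$ is immediate for singletons. If $V$ or $W$ is not a singleton, then neither is its image under $\mu$, and both sides equal $\mu V$.

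**Construction 4 (first leaf).** Let $S=AI^+$ and $T\in\{B^+,L^+\}$. Let $a$ be the first leaf of $u$. Obtain $u\cdot v$ from $v$ by replacing its first leaf $b$ with $ab$. Associativity and idempotence are inherited from $A$. Both $\mu(V\cdot W)$ and $\mu V\cdot\mu W$ are $\mu W$ with its first leaf multiplied on the left by the first leaf of $\mu V$.

**Construction 5 (gluing).** Let $S\in\{B,L\}$ and $T=L^+$. Put
$$[a_1,\dots,a_m]\cdot[b_1,\dots,b_n]=[a_1,\dots,a_{m-1},\,a_mb_1,\,b_2,\dots,b_n].$$
This has unit $[1]$, is associative if $A$ is, and commutes with flattening. A law for $(L,L^+)$ is due to Manes and Mulry (2007).

**Construction 6 (folding).** Let $S=B^+$ and $T\in\{B,L\}$. If the leaves of $v$ are $b_1,\dots,b_n$ in order, obtain $u\cdot v$ from $u$ by replacing each leaf $a$ with $(\cdots(ab_1)\cdots)b_n$. In particular $u\cdot0=u$ and $0\cdot v=0$. There are no axioms to check. The equation for $\mu$ holds because multiplying by the leaves of $W$ in turn is the same as multiplying by $\mu W$.

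### 5.2 Two Basic Obstructions

For the rest of the section, $S$ and $T$ are Boom theories. Given a law, write
$$R(x,y,z)=x\cdot(y+z),\qquad Q(x,y,z)=(x+y)\cdot z,$$
$$F(a,b,c,d)=(a+b)\cdot(c+d)=R(a+b,c,d)=Q(a,b,c+d).$$
We call $S$-terms *words*. If $T$ is linear, the *size* $|u|$ is the number of leaves of $u$, counted with multiplicity. It depends only on the shape of $u$.

Reversing the product of $S$ turns laws into laws and exchanges the roles of $R$ and $Q$. We call this *mirror symmetry*.

**Lemma 5.2.** *Let $T\notin\{M,P,M^+,P^+\}$, and let $\theta,\theta'$ be binary $T$-terms that each contain both variables. Then*
$$\theta(\theta'(a,b),\theta'(c,d))\ne\theta'(\theta(a,c),\theta(b,d)).$$

*Proof.* Adding axioms preserves equations, so we may assume that $T$ is $AI$ or $CI$.

In $AI$, provable equality preserves the order of first occurrences of variables. Reversing the arguments of $\theta$ or $\theta'$ only renames the variables of the equation, so assume that each begins with its first variable. The two orders are then $abcd$ and $acbd$.

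In $CI$, each non-zero element has a unique normal form: an unordered binary tree without $0$ in which no node has two equal children. If $p,q$ have disjoint non-empty variable sets, the normal form of $\theta(p,q)$ is obtained by grafting their normal forms into that of $\theta$. Indeed, the copies of $p$ and $q$ can be recovered as the maximal subtrees using only their respective variables, so grafting keeps distinct subtrees distinct.

The left side therefore has a subtree with variable set $\{a,b\}$. Every subtree of the right side uses only $a,c$, or only $b,d$, or all four variables. ∎

The second obstruction is a form of Plotkin's argument.

**Proposition 5.3.** *There is no law if $S$ is idempotent and $T$ is unital or idempotent.*

*Proof.* Since $F(a,b,a,b)=a+b$, each leaf of $F$ has all its variables in $\{a,c\}$ or all in $\{b,d\}$. Both kinds occur.

If $T$ is unital, put $b=c=0$. Then $F$ becomes $ad$, although each leaf becomes an element of $U\{a\}$ or $U\{d\}$. This is impossible.

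If $T$ is idempotent, then $F(a,a,c,c)=ac$ shows that the leaves of $F$ are $ac$ and $bd$. So $xz$ is a leaf of both $R=F(x,x,y,z)$ and $Q=F(x,y,z,z)$. Then $F=R(a+b,c,d)$ contains all leaves of $(a+b)\cdot d$. One of these is $ad$, a contradiction. ∎

### 5.3 A Unit on One Side

**Proposition 5.4.** *Let $S$ be unital and $T\in\{B^+,C^+,L^+,M^+\}$. If there is a law, then either $S$ is linear and $T=M^+$, or $S\in\{B,L\}$ and $T=L^+$.*

*Proof.* From $R(1,y,z)=y+z$, $Q(x,y,1)=x+y$ and regularity, we get
$$R=w_1(x,y)+w_2(x,z),\qquad Q=v_1(x,z)+v_2(y,z),$$
for words with $w_i(1,y)=y$ and $v_i(x,1)=x$.

We claim that a product with a factor $u$ of size at least $n$ has size at least $n$. This is trivial for $n=1$. For $n\ge2$, write $u=u_1+u_2$ and $n=n_1+n_2$ with $1\le n_i\le|u_i|$. Then $u\cdot u'=v_1(u_1,u')+v_2(u_2,u')$. Each $v_i$ contains its first variable, so by induction the summands have sizes at least $n_1$ and $n_2$. The product $u'\cdot u$ is symmetric. This proves the claim.

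Now
$$F=w_1(a+b,c)+w_2(a+b,d)=v_1(a,c+d)+v_2(b,c+d).\tag{3}$$
If $S$ is idempotent, then $|F|=2$, so by the claim neither $w_i$ contains $x$. Hence $F=c+d$. Mirror symmetry gives $F=a+b$, a contradiction. So $S$ is linear.

Suppose $x$ occurs at least twice in $w_i$. After deleting units, $w_i(x,1)$ has a subterm $xx$. The claim gives
$$|w_i(a+b,c)|=|w_i(a+b,1)|\ge|(a+b)(a+b)|=|F|,$$
contradicting (3). Hence $w_i(x,y)\in\{y,xy,yx\}$, and likewise $v_i(x,z)\in\{x,xz,zx\}$.

In $B^+$ and $C^+$, a sum determines its unordered pair of summands. But $w_1(a+b,c)$ contains both or neither of $a,b$, while each summand on the right of (3) contains exactly one. This excludes $T=B^+$ and $T=C^+$.

Finally let $T=L^+$ and $S\in\{C,M\}$. Then $R(a+b,c,d)=R(c+d,a,b)$. All four possibilities for $R$ violate this:

| $R$ | $R(a+b,c,d)$ | $R(c+d,a,b)$ |
|---|---|---|
| $y+z$ | $[c,d]$ | $[a,b]$ |
| $xy+z$ | $[ac,b,d]$ | $[ac,d,b]$ |
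| $y+xz$ | $[c,a,bd]$ | $[a,c,bd]$ |
| $xy+xz$ | $[ac,bc,ad,bd]$ | $[ac,ad,bc,bd]$ |

This leaves only the stated cases. ∎

**Proposition 5.5.** *Let $S\in\{B^+,C^+,L^+,M^+\}$ and let $T$ be unital. If there is a law, then either $T\in\{M,P\}$, or $S=B^+$ and $T\in\{B,L\}$.*

*Proof.* Since $U\emptyset=\{0\}$, we have $0\cdot0=0$. For $u\neq0$, let $\deg u$ be the greatest length of a leaf of $u$. We first show that
$$u,v\ne0\quad\Longrightarrow\quad u\cdot v\neq0\ \text{ and }\ \deg(u\cdot v)\ge\deg u+\deg v.\tag{4}$$
Separate $u=t(\bar p)$ and $v=t'(\bar q)$, numbering the leaves so that $p_1,q_1$ are longest. Setting all variables except $x_1,y_1$ to $0$ turns $t(\bar x)\cdot t'(\bar y)$ into $x_1y_1$. So some leaf of this product contains both $x_1$ and $y_1$. Substituting $\bar p,\bar q$ gives (4).

Put $\alpha(x)=x\cdot0$ and $\beta(x)=0\cdot x$. If $\alpha\ne0$ and $u\ne0$, applying (4) to the leaves of $\alpha$ shows that $u\cdot0\neq0$ and
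$$\deg(u\cdot0)\ge\deg\alpha\,\deg u.\tag{5}$$
The same holds for $\beta$. We also have $R(x,y,0)=xy$ and $R(x,0,z)=xz$. There are three cases.

*Case 1: $\alpha=\beta=0$.* Setting a variable to $0$ now deletes exactly the leaves that contain it. So $R$ has the leaves $xy$ and $xz$, and all its other leaves contain both $y$ and $z$. Relabelling those other leaves to $0$ gives $\theta(xy,xz)$, where $\theta$ contains both variables. In the same way, $Q$ gives $\theta'(xz,yz)$.

Let $\delta$ relabel to $0$ each word containing both $a,b$ or both $c,d$, and fix all other words. If a leaf $w$ of $R$ contains $y$ and $z$, then $w(a+b,c,d)$ vanishes when $c=0$ and when $d=0$. So all its leaves contain $c$ and $d$, and $\delta$ sends it to $0$. Hence
$$\delta F=\theta\big(\theta'(ac,bc),\theta'(ad,bd)\big).$$
Expanding by $Q$ instead gives $\delta F=\theta'\big(\theta(ac,ad),\theta(bc,bd)\big)$. By Lemma 5.2, $T\in\{M,P\}$.

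*Case 2: $\alpha\neq0$ and $\beta\ne0$.* Set some, but not all, variables of a word to $0$. By (4) and (5), the result is non-zero, and its degree is at least the number of surviving letters. If $\deg\alpha,\deg\beta\ge2$, the inequality is strict.

Let $w$ be a leaf of $R$. If $w$ contains $x$ or $y$, then $w(x,y,0)$ is non-zero with only leaf $xy$, so $w$ contains both. The same holds for $x$ and $z$. So $w$ contains all three variables.

Thus $\beta(y+z)=R(0,y,z)$ has degree at least $2$, which forces $\deg\beta\ge2$. By mirror symmetry $\deg\alpha\ge2$. Then $w(x,y,0)$ has degree at least $3$, contradicting $R(x,y,0)=xy$.

*Case 3: exactly one of $\alpha,\beta$ is $0$.* By mirror symmetry, assume $\beta=0\neq\alpha$. The product is then not commutative. It is not associative either, since $(x\cdot0)\cdot z$ has greater degree than $x\cdot(0\cdot z)=\alpha(x)$. So $S=B^+$.

When variables are set to $0$, a word now vanishes exactly if its first letter does. As $R(0,y,z)=0$, every leaf $w$ of $R$ begins with $x$. So $w(x,y,0)$ and $w(x,0,z)$ are non-zero, and as before $w$ contains $x,y,z$.

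If $T$ is idempotent, this contradicts $R(x,y,y)=xy$. If $T=C$, then $1=|R(x,y,0)|\ge|R|$, so $R$ is a single word. This word contains $y$ and is invariant under exchanging $y$ and $z$, which is impossible in $B^+$. Hence $T\in\{B,L,M\}$. ∎

### 5.4 No Units

**Proposition 5.6.** *There is no law in any of the following cases:*

- *(a) $S\in\{B^+,C^+,L^+,M^+\}$ and $T=CI^+$;*
- *(b) $S\in\{CI^+,P^+\}$ and $T\in\{B^+,C^+,L^+,M^+\}$;*
- *(c) $S=AI^+$ and $T\in\{C^+,M^+\}$;*
- *(d) $S=L^+$ and $T=C^+$.*

*Proof.* (a) Since $R(x,y,y)=xy$, every leaf of $R$ is $xy$ or $xz$. Both occur, because $R$ is symmetric in $y,z$. So $R=\theta(xy,xz)$, and similarly $Q=\theta'(xz,yz)$, where $\theta,\theta'$ contain both variables. The two expansions of $F$ contradict Lemma 5.2.

(b) Since $F(a,b,a,b)=a+b$, we have $|F|=2$, with one leaf in the variables $a,c$ and one in $b,d$. The product is commutative, so $F$ is invariant under $a\leftrightarrow c$, $b\leftrightarrow d$. Hence $F$ contains both $a$ and $c$.

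Also $|R|\le|F|=2$, and there is only one shape of each size $1$ and $2$. So a product of factors of sizes $1$ and $2$ has size $|R|$, and a product of two factors of size $2$ has size $2$.

If $|R|=2$, then $|R(a+b,c,d)|=2$ forces $R$ to omit $x$, so $F$ omits $a$. If $|R|=1$, it forces $R$ to omit $y$ and $z$, so $F$ omits $c$. Both are contradictions.

*A step common to (c) and (d).* Here $R$ is symmetric in $y,z$, and associativity gives
$$R(x'x,y,z)=x'\cdot R(x,y,z).\tag{6}$$
A word containing $y$ or $z$ is never symmetric in them, by the order of first occurrences. So if $|R|=1$, then $R=x^k$. In $AI^+$ this means $R=x$. In $L^+$, equation (6) reads $(x'x)^k=x'x^k$, so again $R=x$. Similarly, $|Q|=1$ implies $Q=z$.

Suppose $R=x$. If $Q=z$, then $a+b=F=c+d$. If $|Q|\ge2$, then $(a+b)z$ is a sum, and
$$x=x\cdot((a+b)z)=(x(a+b))\cdot z=xz.$$
Both conclusions are false. With mirror symmetry we obtain $|R|,|Q|\ge2$. Consequently, a product with a factor of size at least $2$ has size at least $2$.

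(c) By idempotence $|F|=2$. So $R$ omits $x$, and $F$ omits $a,b$. By mirror symmetry $F$ also omits $c,d$. This is impossible, as there are no constants.

(d) Write $R=R_1+R_2$, so that (6) becomes
$$R(x'x,y,z)=R(x',R_1,R_2).\tag{7}$$
If $R$ omitted $y$ and $z$, only the left side would contain $x$. So by symmetry $R$ contains both $y$ and $z$. Both sides of (7) have size $|R|$, which now forces $|R_1|=|R_2|=1$. By symmetry again, $R=w(x,y,z)+w(x,z,y)$ for a word $w$.

Let $m\ge1$ be the number of letters of $w$ that are $y$ or $z$. Each leaf on the left of (7) has $m$ such letters, and each leaf on the right has $m^2$. So $m=1$, and we may take $w=x^iyx^j$. Then (7) gives
$$(x'x)^i\,y\,(x'x)^j=x'^{\,i}x^i\,y\,x^jx'^{\,j},$$
so $i\le1$ and $j=0$. Thus $R$ is $y+z$ or $xy+xz$. By mirror symmetry, $Q$ is $x+y$ or $xz+yz$.

If $R=y+z$, then $F=c+d$, whereas $Q(a,b,c+d)$ is $a+b$ or $(c+d)+(c+d)$. The mirror argument excludes $Q=x+y$. In the remaining case, the two expansions of $F$ contradict Lemma 5.2. ∎

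*Proof of Theorem 5.1.* Section 5.1 gives every Y. The entries N are covered as follows.

- Let $S$ be idempotent. Proposition 5.3 covers all unital or idempotent $T$. For the other $T$, use Proposition 5.4 if $S$ is unital, and Proposition 5.6(b, c) if not.
- Let $S$ be linear and unital. Theorem 4.1 and Lemma 5.2 cover all unital or idempotent $T$. Proposition 5.4 covers the rest.
- Let $S$ be linear without unit. Proposition 5.5 covers unital $T$. Proposition 5.6(a, d) covers the rest. ∎

## 6 Conclusion and Future Work

For fully unital $S$ and regular unital $T$, the sufficient condition of Manes and Mulry is also necessary. The same holds for regular affine $T$ with a term in two variables, when $S$ is regular too. Outside these classes, laws of other kinds appear, and the completed Boom table shows where they do so for the standard data structures.

We have not determined whether regularity of $S$ can be dropped from the affine case of Theorem 4.1. By Theorem 3.4, it is needed at most for the conclusion that $S$ is linear. We have also settled only existence in the Boom hierarchy, and have not classified the laws for each positive entry.
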